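# A short proof of the Frank–Read eigenfunction expansion and trace formulas for the continuum Calogero–Moser equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every potential $q$ in the Hardy space $L^2_+(\mathbb R)$, Frank and Read constructed Jost solutions of the Lax operator $-i\partial_x-qC_+\bar q$, proved that they diagonalise its continuous part, and derived trace formulas. We give a short, self-contained proof under the same hypotheses. The main difficulty is to show that a solution vanishing at infinity is square integrable. We do this with one virial identity, applied on the level sets of the solution. Green's identity then gives the spectral density, and a path of operators with rank-one derivative gives the Birman–Krein formula.

## 1. Introduction

Write $\langle f,g\rangle=\int f\bar g$, $e_\lambda(x)=e^{i\lambda x}$ and $\hat f(\xi)=(2\pi)^{-1/2}\langle f,e_\xi\rangle$. Let $L^2_+$ be the space of $f\in L^2(\mathbb R)$ with $\hat f=0$ on $(-\infty,0)$. Let $C_+$ be the orthogonal projection onto it, and put $H^n_+=H^n\cap L^2_+$.

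Fix $q\in L^2_+$ and set
$$V\psi=q\,C_+(\bar q\psi),\qquad D=-i\partial_x,\qquad L=D-V .$$
The operators $D$ and $L$ are self-adjoint in $L^2_+$ with domain $H^1_+$ (see §2). A *solution* of
$$-i\psi'-V\psi=k\psi+f \tag{1}$$
is a bounded, locally absolutely continuous function satisfying (1) almost everywhere. When $f=0$ we call it a *homogeneous solution at $k$*.

**Theorem A.** *Let $q\in L^2_+$.*

**(a)** *$L$ has finitely many eigenvalues $\lambda_1,\dots,\lambda_N$, all simple. Every eigenfunction satisfies $|\langle\psi,q\rangle|^2=2\pi\|\psi\|_2^2$.*

**(b)** *For every $\lambda\in\Sigma:=\mathbb R\setminus\{\lambda_1,\dots,\lambda_N\}$ and each sign, there is a unique homogeneous solution $m_\pm(\lambda)$ at $\lambda$ with $m_\pm(x,\lambda)-e^{i\lambda x}\to0$ as $x\to\mp\infty$. Moreover $m_+=\Gamma m_-$, where*
$$\Gamma(\lambda)=1+i\langle Vm_+(\lambda),e_\lambda\rangle$$
*is continuous on $\Sigma$ and $|\Gamma|=1$.*

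**(c)** *$L$ has no singular continuous spectrum. The map*
$$(\Phi f)(\lambda)=(2\pi)^{-1/2}\langle f,m_-(\lambda)\rangle,\qquad f\in L^1\cap L^2_+,$$
*extends to a bounded operator $L^2_+\to L^2(0,\infty)$ with*
$$\Phi^*\Phi=P_{\rm ac}(L),\qquad \Phi\Phi^*=1 .$$
*A function $f\in L^2_+$ lies in $\operatorname{dom}L$ if and only if $\lambda\Phi f\in L^2(0,\infty)$, and then $\Phi Lf=\lambda\Phi f$.*

**Theorem B.** *Let $q\in L^2_+$ and $\beta=i\sqrt{2\pi}\,\Phi q$.*

**(a)** *If $n\ge0$ is an integer and $q\in H^n_+$ (no extra condition when $n=0$), then*
$$\langle L^nq,q\rangle=\frac1{2\pi}\int_0^\infty\lambda^n|\beta(\lambda)|^2\,d\lambda+2\pi\sum_{j=1}^N\lambda_j^n .$$

**(b)** *Let $F$ have two locally bounded derivatives on $\mathbb R$. Suppose that $F(\lambda)\to0$ and $(\lambda^2F'(\lambda))'=O(\lambda^{-1-\varepsilon})$ as $\lambda\to+\infty$, for some $\varepsilon>0$. Then $F(L)-F(D)$ is trace class and*
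$$\operatorname{Tr}\big(F(L)-F(D)\big)=\frac1{(2\pi)^2}\int_0^\infty F(\lambda)|\beta(\lambda)|^2\,d\lambda+\sum_{j=1}^NF(\lambda_j).$$

### Previous work

Theorem A(a) is due to Gérard and Lenzmann [GL], following an identity of Wu [W] for the Benjamin–Ono equation. The rest is due to Frank and Read [FR]:

- A(b) corresponds to their Lemmas 4.6 and 4.7. Our $m_\pm(\lambda)$ is their $m_{\rm e}(\lambda\pm0i)$.
- A(c) is their main result, Theorem 5.3, together with Theorem 5.1 and Corollary 5.2.
- B consists of their Theorems 9.1, 9.2 and 10.1. They state B(a), for $n\ge1$, for Schwartz potentials. The normalisation $F(+\infty)=0$ is tacit in [FR], and constant functions show that it is needed.

Sun, Wang and Zhao [SWZ] later constructed the Jost solutions under the stronger assumptions $q\in H^1_+$ and $\langle x\rangle^sq\in L^2$ with $s>1/2$. Chen [C] uses a distorted Fourier transform for the defocusing operator. The preprint [J], of which I have seen only excerpts, gives flow formulas for Jost solutions. The recent work [S] on soliton resolution in $L^2_+$ quotes A(a) and A(c) from [FR]. I know of no proof of Theorem A for all $q\in L^2_+$ simpler than that of [FR].

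### What is new

The contribution is the proof, which makes three changes.

1. **Square integrability.** In [FR, Theorem 3.1] this uses a recursive tail estimate, Gronwall's inequality and a Hardy-type inequality. A dyadic iteration then gives pointwise decay, which is used to prove A(a) in [FR, Lemma 3.3]. Lemma 2 below gives both square integrability and A(a) from one identity. It needs no iteration and no decay rate.

2. **Spectral density.** Green's identity (4) gives the density in two lines. It replaces the resolvent computations of [FR, Lemmas 4.7, 5.4 and 6.1]. Only the resolvent in the upper half-plane is needed.

3. **Trace formulas.** B(a) is read off as a moment of a spectral measure, without the high-energy expansions of [FR, §7]. B(b) follows by differentiating along the potentials $e^{isx}q$. This replaces the term-by-term evaluation of a series of traces, an external trace-class estimate and Krein's spectral shift theorem.

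From [FR] I keep the classical framework of the Fredholm alternative and Stone's formula, and their operator $K_k$ of §4. A special case of (4) occurs in their Lemma 4.2, and the virial identity with the weight $x$ occurs in their Lemma 3.3. Differentiating a trace along a path of operators is an idea of Birman and Solomyak [BS]. The shift was used for trace formulas on the torus by Gérard and Kappeler [GK].

No result of these papers is assumed below; only textbook theorems are used. The further results of [FR] on asymptotics, differentiability in $\lambda$ and expansions at eigenvalues are neither needed nor reproved.

## 2. Preliminaries

The map $V$ is bounded from $L^\infty$ to $L^1$, and
$$\langle V\psi,\chi\rangle=\langle C_+\bar q\psi,C_+\bar q\chi\rangle=\langle\psi,V\chi\rangle\qquad(\psi,\chi\in L^\infty). \tag{2}$$
Since $V\psi$ is a product of two functions in $L^2_+$, its Fourier transform vanishes on $(-\infty,0)$.

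**Self-adjointness.** This is known [KLV], and we include the short argument. For $f\in H^1_+$,
$$\widehat{\bar qf}(t)=(2\pi)^{-1/2}\langle f,e_tq\rangle=(2\pi)^{-1/2}\int_t^\infty\hat f(\xi)\,\overline{\hat q(\xi-t)}\,d\xi. \tag{3}$$
Put $Q(\xi)=\int_0^\xi|\hat q|$. Integrating over $t>0$ gives, for $\kappa>0$,
$$\|C_+\bar qf\|_\infty\le\int_0^\infty|\hat f|\,Q\,d\xi\le\Big\|\frac{Q}{\xi+\kappa}\Big\|_{L^2(0,\infty)}\|(D+\kappa)f\|_2 .$$
By Hardy's inequality $Q/\xi\in L^2(0,\infty)$, so the first factor tends to $0$ as $\kappa\to\infty$. By the Kato–Rellich theorem, $L$ is self-adjoint on $H^1_+$ and bounded below.

**Lemma 1.** *If $k\in\mathbb C$, $f\in L^2_+$, and $\psi\in L^2$ is a solution of (1), then $\psi\in\operatorname{dom}L$ and $(L-k)\psi=f$.*

*Proof.* The Fourier transform of (1) gives $(\xi-k)\hat\psi(\xi)=0$ for almost every $\xi<0$, so $\psi\in L^2_+$. Integration by parts and (2) give $\langle\psi,(L-\bar k)h\rangle=\langle f,h\rangle$ for all $h\in H^1_+$. Now use $L^*=L$. ∎

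**Green's identity.** Let $\psi$ solve (1) with $k=\lambda\in\mathbb R$ and $f\in L^1$. Then $(e_{-\lambda}\psi)'=ie_{-\lambda}(f+V\psi)$ is integrable, so the limits
$$\psi^{\rm in}=\lim_{x\to-\infty}e^{-i\lambda x}\psi(x),\qquad \psi^{\rm out}=\lim_{x\to+\infty}e^{-i\lambda x}\psi(x)$$
exist. If $\chi$ solves the same equation with $g\in L^1$ in place of $f$, then
$$(\psi\bar\chi)'=i(f+V\psi)\bar\chi-i\psi\,\overline{(g+V\chi)} .$$
On integration the terms containing $V$ cancel by (2). Hence
$$\psi^{\rm out}\,\overline{\chi^{\rm out}}-\psi^{\rm in}\,\overline{\chi^{\rm in}}=i\langle f,\chi\rangle-i\langle\psi,g\rangle. \tag{4}$$
In particular, $|\psi^{\rm in}|=|\psi^{\rm out}|$ for every homogeneous solution at a real $\lambda$.

## 3. Solutions that vanish at infinity

**Lemma 2.** *Let $\psi$ be a homogeneous solution at $\lambda\in\mathbb R$ with $\psi(x)\to0$ as $|x|\to\infty$. Then $\psi\in L^2$ and $2\pi\|\psi\|_2^2=|\langle\psi,q\rangle|^2$.*

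*Proof.* Put $u=\bar q\psi\in L^2$. The equation gives
$$(|\psi|^2)'=i\bar u\,C_+u-iu\,\overline{C_+u}.$$
Let $E$ be a bounded measurable set and put $\varphi(x)=|E\cap(-\infty,x)|-|E|/2$. Then $\varphi'=\mathbf 1_E$ and $|\varphi|\le|E|/2$. Multiplying by $-\varphi$ and integrating by parts, we obtain the virial identity
$$\int_E|\psi|^2=\langle Tu,u\rangle,\qquad T=i(C_+\varphi-\varphi C_+). \tag{5}$$

The operator $T$ is self-adjoint on $L^2$, and $\|T\|\le|E|$. The Cauchy formula
$$C_+u(x)=\lim_{\eta\downarrow0}\frac1{2\pi i}\int\frac{u(y)\,dy}{y-x-i\eta}$$
shows that its kernel is
$$T(x,y)=\frac1{2\pi}\,\frac{\varphi(y)-\varphi(x)}{y-x},\qquad 0\le T(x,y)\le\frac1{2\pi}\min\Big\{1,\frac{|E|}{|x-y|}\Big\}.$$
In particular $\|T(x,\cdot)\|_2\le|E|^{1/2}$ for every $x$. So for $a\in L^1\cap L^2$ and $b\in L^2$,
$$|\langle Ta,a\rangle|\le\|a\|_1^2,\qquad|\langle Tb,a\rangle|\le|E|^{1/2}\|b\|_2\|a\|_1,\qquad|\langle Tb,b\rangle|\le|E|\,\|b\|_2^2 .$$
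By (5), any such splitting $u=a+b$ therefore satisfies
$$\|\psi\|_{L^2(E)}\le\|a\|_1+|E|^{1/2}\|b\|_2 . \tag{6}$$

Fix a bounded interval $J$ with $\|q\|_{L^2(\mathbb R\setminus J)}\le\frac14$. For $\delta>0$ take
$$E=\{x:|\psi(x)|>\delta\},\qquad a=u\,\mathbf 1_{J\cup E},\qquad b=u-a .$$
The set $E$ is bounded because $\psi$ vanishes at infinity. By Cauchy–Schwarz on $E\setminus J$,
$$\|a\|_1\le\|u\|_{L^1(J)}+\tfrac14\|\psi\|_{L^2(E)} .$$
Since $|\psi|\le\delta$ off $E$ and $|\psi|>\delta$ on $E$,
$$|E|^{1/2}\|b\|_2\le\tfrac14\,\delta\,|E|^{1/2}\le\tfrac14\|\psi\|_{L^2(E)} .$$
As $\|\psi\|_{L^2(E)}$ is finite, (6) yields
$$\|\psi\|_{L^2(E)}\le2\|u\|_{L^1(J)} .$$
The right side does not depend on $\delta$. Letting $\delta\downarrow0$ gives $\psi\in L^2$.

It follows that $u\in L^1$. Now take $E=(-n,n)$ in (5) and let $n\to\infty$. The kernel tends boundedly to $1/2\pi$, so dominated convergence gives $\|\psi\|_2^2=\frac1{2\pi}\left|\int u\right|^2$. ∎

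**Proof of Theorem A(a).** Eigenfunctions lie in $H^1$, so they vanish at infinity and Lemma 2 gives the identity. The functional $\psi\mapsto\langle\psi,q\rangle$ is therefore injective on each eigenspace, so eigenvalues are simple. Bessel's inequality gives $2\pi N\le\|q\|_2^2$. ∎

Combining $|\psi^{\rm in}|=|\psi^{\rm out}|$ with Lemmas 2 and 1 gives the following uniqueness statement.

> **(U)** A homogeneous solution at $\lambda\in\Sigma$ with $\psi^{\rm in}=0$ or $\psi^{\rm out}=0$ is identically zero.

## 4. Jost solutions

For $\operatorname{Im}k\ge0$ and $f\in L^1$, put
$$G_kf(x)=i\int_{-\infty}^xe^{ik(x-y)}f(y)\,dy .$$
This function is bounded by $\|f\|_1$, vanishes at $-\infty$, and satisfies $(-i\partial_x-k)G_kf=f$.

The kernel of $\bar qG_kq$ is continuous in $k$ and dominated by $|q(x)q(y)|$. Hence
$$K_k=C_+\bar q\,G_k\,q$$
is a Hilbert–Schmidt operator on $L^2$ that depends norm-continuously on $k$. The set $\Omega$ of those $k$ for which $1-K_k$ is invertible is thus relatively open in the closed upper half-plane.

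We claim that $\Sigma\subset\Omega$. Let $\lambda\in\Sigma$ and $v=K_\lambda v$. Then $\psi=G_\lambda(qv)$ satisfies $C_+\bar q\psi=v$, so it is a homogeneous solution with $\psi^{\rm in}=0$. By (U), $\psi=0$, and so $v=0$. The Fredholm alternative proves the claim.

For $k\in\Omega$ and bounded $w$, define
$$S_kw=w+G_k(qv),\qquad v=(1-K_k)^{-1}C_+\bar qw .$$
Then $C_+\bar qS_kw=C_+\bar qw+K_kv=v$, so
$$S_kw=w+G_kVS_kw. \tag{7}$$

Call a family $w_k$ *boundedly continuous* if $w_k(x)$ is continuous in $k$ for each $x$ and $\|w_k\|_\infty$ is locally bounded. In that case $\bar qw_k$ is continuous in $L^2$ by dominated convergence, and hence so is the corresponding $v$. Therefore $S_kw_k$ is also boundedly continuous.

**Proof of Theorem A(b).** By (7), $m_+(\lambda)=S_\lambda e_\lambda$ is a homogeneous solution with
$$m_+^{\rm in}=1,\qquad m_+^{\rm out}=1+i\langle Vm_+,e_\lambda\rangle=\Gamma(\lambda).$$
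By (4), $|\Gamma|=1$. Set $m_-=m_+/\Gamma$, so that $m_-^{\rm out}=1$. Both solutions are unique by (U). Finally, $\Gamma$ is continuous by (2), because $\bar qm_+(\lambda)$ and $\bar qe_\lambda$ are continuous in $L^2$. ∎

## 5. Proof of Theorem A(c)

**The spectral density.** Let $f\in L^1\cap L^2_+$, and put $\psi_k=S_kG_kf$ for $k\in\Omega$. By (7), $\psi_k=G_k(f+V\psi_k)$, so $\psi_k$ solves (1).

If $\operatorname{Im}k>0$, then $G_k$ is convolution with an $L^2$ function. In that case $\psi_k\in L^2$, and Lemma 1 gives $\psi_k=(L-k)^{-1}f$. The family $\psi_k$ is boundedly continuous, so $\langle\psi_k,f\rangle$ is continuous on $\Omega\supset\Sigma$. By Stone's formula, the spectral measure of $f$ restricted to the open set $\Sigma$ is $\pi^{-1}\operatorname{Im}\langle\psi_\lambda,f\rangle\,d\lambda$.

For $\lambda\in\Sigma$ we have $\psi_\lambda^{\rm in}=0$. Apply (4) first with $\chi=\psi_\lambda$ and then with $\chi=m_-(\lambda)$:
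$$|\psi_\lambda^{\rm out}|^2=2\operatorname{Im}\langle\psi_\lambda,f\rangle,\qquad\psi_\lambda^{\rm out}=i\langle f,m_-(\lambda)\rangle. \tag{8}$$
So the density is exactly $|\Phi f(\lambda)|^2$. For $\lambda<0$ we have $C_+(\bar qe_\lambda)=0$, hence $m_-(\lambda)=e_\lambda$ and $\Phi f(\lambda)=\hat f(\lambda)=0$.

Let $P=\mathbf 1_\Sigma(L)$. By polarisation, for every bounded Borel function $F$ and all $f,g\in L^1\cap L^2_+$,
$$\langle F(L)Pf,g\rangle=\int_0^\infty F(\lambda)\,\Phi f(\lambda)\,\overline{\Phi g(\lambda)}\,d\lambda. \tag{9}$$

**Consequences of (9).** The space $L^1\cap L^2_+$ is dense in $L^2_+$. Taking $F=1$ shows that $\Phi$ extends to a partial isometry with $\Phi^*\Phi=P$. Then (9) holds for all $f,g\in L^2_+$.

Thus the spectral measure of any $f\in L^2_+$ is $|\Phi f|^2d\lambda$ on $(0,\infty)$, plus atoms at $\lambda_1,\dots,\lambda_N$. It follows that there is no singular continuous spectrum, that $P=P_{\rm ac}(L)$, and that $f\in\operatorname{dom}L$ if and only if $\lambda\Phi f\in L^2$.

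Expanding the square and applying (9) to each term gives
$$\|\Phi F(L)f-F\,\Phi f\|_2^2=(1-2+1)\,\|F(L)Pf\|_2^2=0 .$$
So $\Phi F(L)=F\Phi$. The choice $F(\lambda)=(\lambda-i)^{-1}$ yields $\Phi Lf=\lambda\Phi f$ for $f\in\operatorname{dom}L$.

**Surjectivity.** The range of the partial isometry $\Phi$ is closed. Suppose $h\in L^2(0,\infty)$ is orthogonal to it. Then $h\perp F\,\Phi f$ for all bounded $F$, so $\bar h\,\Phi f=0$ almost everywhere, for each $f\in L^2_+$.

Apply this to the countable family $f_n(x)=(x-n+i)^{-2}$, $n\ge0$, which lies in $L^1\cap L^2_+$. For every positive $\lambda\in\Sigma$, the function $m_-(\lambda)$ is bounded and $m_-^{\rm out}=1$. Dominated convergence gives
$$e^{i\lambda n}\,\Phi f_n(\lambda)=\frac1{\sqrt{2\pi}}\int f_0(x)\,\overline{e^{-i\lambda n}m_-(x+n,\lambda)}\,dx\ \longrightarrow\ \hat f_0(\lambda)=-\sqrt{2\pi}\,\lambda e^{-\lambda}\neq0 .$$
Hence $h=0$, and $\Phi\Phi^*=1$. This completes the proof of Theorem A. ∎

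**Remark.** If also $q\in L^1$, we may take $f=q$ above. Then $\psi_\lambda$ is the inhomogeneous Jost solution $m_0(\lambda+0i)$ of [FR]. The number $\psi_\lambda^{\rm out}=i\langle q+V\psi_\lambda,e_\lambda\rangle$ is their pointwise definition of $\beta(\lambda)$, and by (8) it agrees with ours. By (U), the unique solution vanishing at $+\infty$ is
$$m_0(\lambda-0i)=m_0(\lambda+0i)-\beta(\lambda)\,m_-(\lambda).$$
This relation and (8) are the three identities of [FR, Lemma 6.1].

## 6. Proof of Theorem B

By Theorem A, the spectral measure of $q$ for $L$ is
$$d\nu=\frac1{2\pi}\mathbf 1_{(0,\infty)}|\beta|^2\,d\lambda+2\pi\sum_{j=1}^N\delta_{\lambda_j}. \tag{10}$$

**Part (a).** If $q\in H^n_+$, then $L$ maps $H^j_+$ into $H^{j-1}_+$ for $1\le j\le n$, because $H^j$ is an algebra. So $q\in\operatorname{dom}L^n$ and $\langle L^nq,q\rangle=\int\lambda^n\,d\nu$. By (10), this is the claim.

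**Part (b).** We must show that $F(L)-F(D)$ is trace class with trace $\frac1{2\pi}\int F\,d\nu$.

*A path from $L$ to $D$.* For $s\ge0$, let $H_s$ be the Lax operator with potential $q_s=e_sq\in L^2_+$. By (2), (3) and Plancherel's theorem,
$$\langle(D-H_s)f,g\rangle=\frac1{2\pi}\int_s^\infty\langle f,q_t\rangle\langle q_t,g\rangle\,dt\qquad(f,g\in H^1_+).$$
Hence $L\le H_s\le D$, and
$$H_s=L+\frac1{2\pi}\int_0^s\langle\,\cdot\,,q_t\rangle\,q_t\,dt. \tag{11}$$
The same formula shows that $H_sf=Df$ whenever $\hat f$ is supported in $[0,s]$.

Directly from the definition, $H_s(e_sf)=e_s(L+s)f$ for $f\in H^1_+$. Therefore $(H_s-z)^{-1}q_s=e_s(L+s-z)^{-1}q$ for nonreal $z$. It follows that the spectral measure of $q_s$ for $H_s$ is $\nu$ translated by $s$.

Choose $\kappa$ with $L+\kappa\ge1$ and put $A_s=(H_s+\kappa)^{-1}$, so that $0\le A_s\le1$. By (11), $A_s-A_0$ is continuously differentiable in trace norm, with
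$$A_s'=-\frac1{2\pi}\langle\,\cdot\,,A_sq_s\rangle A_sq_s,\qquad\|A_s'\|_{\rm tr}=\frac1{2\pi}\int\frac{d\nu(\lambda)}{(\lambda+s+\kappa)^2}\le\frac{\|q\|_2^2}{2\pi(1+s)^2}.$$
So $A_s$ has a norm limit $A_\infty$. It equals $(D+\kappa)^{-1}$, since the two operators agree on functions with compactly supported Fourier transform.

*Differentiating the trace.* We may assume $\varepsilon<1$. For $r=(\lambda+\kappa)^{-1}\in(0,1]$, put $g(r)=F(\lambda)$. The hypothesis makes $\lambda^2F'$ bounded at $+\infty$, and gives
$$r^2g'(r)=-F'(\lambda),\qquad g''(r)=(\lambda+\kappa)^2\big((\lambda+\kappa)^2F'(\lambda)\big)'=O(r^{\varepsilon-1}).$$
Thus $g$ extends to a compactly supported function in $W^{2,p}(\mathbb R)$ for some $p\in(1,2]$. By the Hausdorff–Young and Hölder inequalities, $(1+|t|)\hat g(t)$ is integrable.

Duhamel's formula reads
$$\partial_se^{itA_s}=it\int_0^1e^{i\theta tA_s}A_s'\,e^{i(1-\theta)tA_s}\,d\theta .$$
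This operator has trace norm at most $|t|\,\|A_s'\|_{\rm tr}$, and its trace is $it\operatorname{Tr}(e^{itA_s}A_s')$. Integrate it against $(2\pi)^{-1/2}\hat g(t)\,dt\,ds$ over $\mathbb R\times(0,\infty)$. The integral converges absolutely in trace norm. Hence $F(L)-F(D)=g(A_0)-g(A_\infty)$ is trace class, and
$$
\begin{aligned}
\operatorname{Tr}\big(F(L)-F(D)\big)
&=-\int_0^\infty\operatorname{Tr}\big(g'(A_s)A_s'\big)\,ds
=-\frac1{2\pi}\int_0^\infty\langle F'(H_s)q_s,q_s\rangle\,ds\\
&=-\frac1{2\pi}\int_0^\infty\!\!\int F'(\lambda+s)\,d\nu(\lambda)\,ds
=\frac1{2\pi}\int F\,d\nu .
\end{aligned}
$$
The last step uses $F(+\infty)=0$ and Fubini's theorem, which applies because $\nu$ is finite and $F'$ is integrable on $[1-\kappa,\infty)$. Inserting (10) completes the proof. ∎

## References

[BS] M. Sh. Birman and M. Z. Solomyak, *Remarks on the spectral shift function*, J. Soviet Math. 3 (1975).

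[C] X. Chen, *Scattering of the defocusing Calogero–Moser derivative nonlinear Schrödinger equation*, arXiv:2511.06432.

[FR] R. L. Frank and L. Read, *Jost solutions and direct scattering for the continuum Calogero–Moser equation*, arXiv:2510.11403. Numbering refers to the version of June 15, 2026.

[GK] P. Gérard and T. Kappeler, *On the integrability of the Benjamin–Ono equation on the torus*, Comm. Pure Appl. Math. 74 (2021).

[GL] P. Gérard and E. Lenzmann, *The Calogero–Moser derivative nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 77 (2024).

[J] *Explicit Jost flow formulas and direct scattering transform of the Calogero–Moser derivative nonlinear Schrödinger equation*, arXiv:2612.14166.

[KLV] R. Killip, T. Laurens and M. Vişan, *Scaling-critical well-posedness for continuum Calogero–Moser models on the line*, Commun. Amer. Math. Soc. 5 (2025).

[S] *Soliton resolution conjecture for the Calogero–Moser derivative nonlinear Schrödinger equation in the scaling-critical space*, arXiv:2609.39471.

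[SWZ] R. Sun, D.-S. Wang and Y. Zhao, *On the direct scattering theory for the Calogero–Moser derivative nonlinear Schrödinger equation*, arXiv:2607.11123.

[W] Y. Wu, *Simplicity and finiteness of discrete spectrum of the Benjamin–Ono scattering operator*, SIAM J. Math. Anal. 48 (2016).
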